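\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathcal{T}}
\newcommand{\bun}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\drspr}{d_{rSPR}}
\newcommand{\problemName}{\textsc{maf}}
\DeclareMathOperator{\maf}{maf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}
\newtheorem{krule}{Reduction Rule}

\newcommand{\restate}[2]{\medskip\noindent\textbf{#1.} {\itshape #2\par}\medskip}

\title{Maximum agreement forests on multiple phylogenetic trees: a linear kernel independent of the number of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximum agreement forest splits a collection of binary phylogenetic trees into the smallest possible number $k$ of common pieces. For two trees this NP-hard problem has long been known to have a linear kernel. For more trees the best known bound grows with the number of trees, and Kelk, Meuwese and van Iersel asked whether there is a kernel of size polynomial in $k$ alone. We show that there is, and that a linear number of taxa suffices. By deleting taxa and trees, any instance can be reduced in polynomial time to $O(k^2)$ trees on at most $8k+3$ taxa in the rooted case, and on at most $15k-5$ taxa in the unrooted case. The method also improves the kernel for the rooted subtree prune and regraft distance $d$ of two trees from $9d-3$ taxa to $6d$, and it shows that this distance is always attained on a subset of at most $3d$ taxa, which is sharp.
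\end{abstract}

\section{Introduction}

A phylogenetic tree describes how a set $X$ of species, or \emph{taxa}, descended from common ancestors \cite{SempleSteel}. Different genes often support different trees, so a single study may produce a large number of trees on the same taxa. A standard way to describe what these trees share is an \emph{agreement forest}: a partition of $X$ into blocks that occupy disjoint parts of every tree and have the same shape in all of them. A \emph{maximum agreement forest} is one with the fewest blocks \cite{Hein}. For two trees its size determines the \emph{Tree Bisection and Reconnection} (TBR) distance if the trees are unrooted \cite{AllenSteel} and, after adding a root label, the \emph{rooted Subtree Prune and Regraft} (rSPR) distance if they are rooted \cite{BordewichSemple}.

Computing a maximum agreement forest is NP-hard already for two trees \cite{Hein,AllenSteel,BordewichSemple}, and much work has gone into \emph{kernelization}, that is, into shrinking the input to a size that depends only on the optimal number $k$ of blocks. For two trees the classical subtree and chain reductions leave at most $28k$ taxa \cite{AllenSteel,BordewichSemple}. Further rules and sharper analyses have brought this down to roughly $9k$, both for rooted \cite{cyclic} and for unrooted trees \cite{deep}.

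Much less is known when the number $t$ of trees is part of the input. The problem can be solved in time $2.42^k$ for rooted trees \cite{Shi2018} and $4^k$ for unrooted trees \cite{Shi2014}, up to polynomial factors, and it can be approximated within factors $3$ and $4$ respectively \cite{ChenShiWang}. The first explicit kernel was found only recently, by Kelk, Meuwese and van Iersel \cite{KMvI}. It has $O(t\cdot r\cdot k)$ taxa, where $r=\min\{\max\{k,3\},t+1\}$. They also showed that common chains cannot in general be truncated to fewer than $r$ taxa. As their main open problem they asked whether the rooted and unrooted problems have kernels of size polynomial in $k$ only.

In this article we answer both questions affirmatively, with a bound on the number of taxa that is linear in $k$. Whatever the number of trees, we can delete all but $8k+3$ taxa (rooted) or $15k-5$ taxa (unrooted), and all but $O(k^2)$ trees, without changing the optimum.

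Our starting point is the argument by which Jones, Kelk and Stougie \cite{JKS} obtained a linear kernel for a different problem, the maximum parsimony distance. They divide the taxa into sets that span disjoint subtrees, and use \emph{characters} (colourings of the taxa) to transfer this division from one tree to the other. On average the sets have few \emph{pending edges}, which are the edges joining a set to the rest of a tree, and a set on which the trees agree is reducible once it is large compared with its number of pending edges. Counting of this kind goes back to Allen and Steel \cite{AllenSteel}. It cannot work as it stands for many trees, because every tree brings new pending edges. Our observation is that the subtree behind a pending edge defines a two-state character which is constant on each of the sets. If there are $m$ sets, then all these characters lie in a vector space of dimension $m$, however many trees there are. We therefore replace the \emph{number} of pending edges by the \emph{rank} of their characters, and prove that an agreement forest is reducible once it is large compared with this rank.

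The resulting rule does not look for common subtrees or chains. It minimizes a submodular function, and thereby finds taxa that stay together in every optimal solution. In this respect it resembles the Nemhauser--Trotter and crown reductions for \textsc{Vertex Cover} \cite{NT,crown}.

The method gives new results even for two trees. It yields a kernel with $6d$ taxa for rSPR distance $d$, where the best previous bound was $9d-3$ \cite{cyclic}. (For two \emph{unrooted} trees the kernel of \cite{deep} remains smaller than ours.) It also shows that the optimum of any instance is attained on at most $3k-2$ taxa in the rooted case and $4k-3$ taxa in the unrooted case. Finally, we prove that $\Omega(k^2)$ trees must sometimes be kept, and that instances can be compressed to $O(k^2\log k)$ bits but, under a standard complexity assumption, not to $O(k^{2-\varepsilon})$ bits.

Section~\ref{sec:defs} fixes notation and collects the results we quote. Section~\ref{sec:kernel} establishes the kernel; it opens in Subsection~\ref{sec:overview} with the chain of lemmas, whose proofs occupy the remaining subsections. Section~\ref{sec:cor} treats rSPR distance, small witnesses and the size of the kernel in bits. Section~\ref{sec:concl} lists open problems.

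\section{Definitions and Preliminaries}
\label{sec:defs}

All our trees are binary, and their leaves are identified with the elements of a set of taxa. In an \emph{unrooted tree} every internal vertex has degree $3$. In a \emph{rooted tree} every internal vertex, including the root, has two children. A single leaf counts as a tree of either kind. Throughout, $\T=\{T_1,\dots,T_t\}$ is a collection of trees on $X$ that are all rooted or all unrooted. We treat the two cases together, using the constant
$$\gamma=\begin{cases}2&\text{if the trees are rooted,}\\ 3&\text{if the trees are unrooted.}\end{cases}$$

We follow the terminology of \cite{JKS}. For $S\subseteq X$, the \emph{spanning subtree} $T[S]$ is the smallest subtree of $T$ containing $S$, and a \emph{pending edge} of $S$ is an edge of $T$ with exactly one end in $T[S]$. Suppressing the vertices of degree $2$ in $T[S]$, except for its root in the rooted case, gives the tree $T|_S$. We write $\T|_S=\{T|_S: T\in\T\}$. Sets of taxa are \emph{spanning-disjoint} in $T$ if their spanning subtrees are pairwise vertex-disjoint.

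An \emph{agreement forest} of $\T$ is a partition $F$ of $X$ whose blocks are spanning-disjoint in every $T_i$, and such that $T_1|_B=\dots=T_t|_B$ for every block $B$. The smallest possible number of blocks is denoted $\maf(\T)$, and an agreement forest attaining it is called \emph{maximum}.

We also regard an agreement forest $F$ as a graph, namely the disjoint union of the trees $T_1|_B$ for $B\in F$, and write $E(F)$ for its edge set. The notation $|F|$ always means the number of blocks. In each $T_i$, a vertex of $F$ corresponds to a vertex and an edge of $F$ corresponds to a path; we call these their \emph{images}. A \emph{tree edge} is an edge of one of $T_1,\dots,T_t$. It \emph{lies on} $f\in E(F)$ if it belongs to an image of $f$. A tree edge lies on at most one edge of $F$, and if it lies on one we say that $F$ \emph{uses} it.

For $D\subseteq E(F)$, let $F-D$ be the partition of $X$ obtained by deleting $D$ from the graph $F$ and taking the nonempty taxon sets of the components. The following is immediate from the definitions.

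\begin{observation}\label{obs:basic}
Let $F$ be an agreement forest of $\T$. Then so is $F-D$ for every $D\subseteq E(F)$, and the restriction of $F$ to a nonempty set $X'\subseteq X$ is an agreement forest of $\T|_{X'}$. Adding the block $\{x\}$ to an agreement forest of $\T|_{X\setminus\{x\}}$ gives an agreement forest of $\T$.
\end{observation}

In particular, deleting taxa or trees never increases $\maf$.

\subsection{Characters and traces}

A \emph{character} assigns a state to each taxon. We take the states to be rational numbers, so that characters form the vector space $\mathbb{Q}^X$. The two-state character $\one_S$ is $1$ on $S$ and $0$ elsewhere. For a partition $F$ of $X$, let $K(F)$ be the space of characters that are constant on every block. For $\chi\in K(F)$ and $B\in F$ we write $\chi(B)$ for the value of $\chi$ on $B$. Note that $\dim K(F)=|F|$, and that $F$ refines $H$ if and only if $K(H)\subseteq K(F)$.

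In a rooted tree, the \emph{side} of an edge is the set of taxa below it. In an unrooted tree an edge has two sides, the two sets into which it splits the taxa of that tree. So a side of an edge of an agreement forest is a nonempty proper subset of a block, and it determines the edge.

Let $F$ be an agreement forest and let $S$ be a side of a tree edge $\sigma$. We define the \emph{trace} $\tr_F(S)$ as follows. If $F$ does not use $\sigma$, then $S$ is a union of blocks and $\tr_F(S)=\emptyset$. If $\sigma$ lies on an edge $f$ in the block $B$, then $B$ is the only block split by $S$, and $\tr_F(S)=S\cap B$, which is a side of $f$.

\begin{lemma}\label{lem:linear}
Let $F$ be an agreement forest.
\begin{enumerate}
\item[(a)] If $S,S'$ are sides of tree edges, then $\one_S-\one_{\tr_F(S)}\in K(F)$. Moreover, $\one_S-\one_{S'}\in K(F)$ if and only if $\tr_F(S)=\tr_F(S')$.
\item[(b)] If $D\subseteq E(F)$ and $P_f$ is a side of $f$ for each $f\in D$, then
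$$K(F-D)=K(F)+\spn\{\one_{P_f}: f\in D\}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first claim holds because $S\setminus\tr_F(S)$ is a union of blocks. It remains to show that $\one_P-\one_{P'}\notin K(F)$ for distinct traces $P,P'$. By symmetry assume $P\setminus P'\neq\emptyset$, and let $B$ be the block containing $P$. Then $\one_P-\one_{P'}$ is $1$ on $P\setminus P'$ and at most $0$ on the nonempty set $B\setminus P$.

(b) Each $P_f$ is a union of blocks of $F-D$, which gives one inclusion. For the other, delete $D$ from the graph $F$ and consider a component $R$. Let $X_R$ be its set of taxa, possibly empty, and let $B$ be the block from which it came. For each $f\in D$ incident with $R$, let $Q_f$ be the set of taxa of $B$ that $f$ separates from $R$. Then
\begin{equation}\label{eq:component}
\one_B=\one_{X_R}+\sum_{f\in D\text{ incident with }R}\one_{Q_f}.
\end{equation}
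Since $Q_f$ is $P_f$ or $B\setminus P_f$, the character $\one_{X_R}$ belongs to the right-hand side of~(b).
\end{proof}

\subsection{Kernelization and algorithmic tools}

The problem we study is the following.

\medskip
\noindent\fbox{\parbox{0.9\textwidth}{
\problemName\\
\textbf{Input:} A collection $\T$ of trees on $X$, all rooted or all unrooted, and an integer $\ell$ (the parameter).\\
\textbf{Question:} Is $\maf(\T)\le\ell$?}}
\medskip

A \emph{kernel} is a polynomial-time algorithm that maps each instance to an equivalent instance whose size is bounded by a function of the parameter. If the output may be an instance of another problem, the algorithm is a \emph{compression}; see \cite{Cygan} for background. As is customary in phylogenetics, a kernel is called \emph{linear} if the number of taxa is linear in the parameter.

A function $g$ on the subsets of a finite set is \emph{submodular} if $g(Y)+g(Y')\ge g(Y\cup Y')+g(Y\cap Y')$ for all $Y,Y'$. We use three published algorithms.

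\begin{fact}[\cite{Schrijver}]\label{fact:sfm}
An integer-valued submodular function that can be evaluated in polynomial time can be minimized in polynomial time.
\end{fact}

\begin{fact}[\cite{ChenShiWang}]\label{fact:approx}
Given a collection $\T$ of any number of trees, with $\maf(\T)=k$, one can find in polynomial time an agreement forest with at most $3k+3$ blocks if the trees are rooted, and with at most $4k$ blocks if they are unrooted.
\end{fact}

The ratio in the rooted case is $3$. The additive term allows for the convention of giving the root a label of its own, which raises the optimum by at most one.

\begin{fact}[\cite{Olver}]\label{fact:two}
Given two rooted trees with $\maf(\{T_1,T_2\})=k$, one can find in polynomial time an agreement forest with at most $2(k-1)+1$ blocks.
\end{fact}

\section{Kernel bound}
\label{sec:kernel}

\subsection{Overview}
\label{sec:overview}

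Our goal is the following theorem.

\newcommand{\mainText}{Let $\T$ be a collection of trees on $X$ with $\maf(\T)=k$. In polynomial time we can find $X'\subseteq X$ and $\T'\subseteq\T|_{X'}$ such that $\maf(\T')=k$, $|\T'|\le\binom{|X'|+1}{2}$, and
$$|X'|\le\begin{cases}8k+3&\text{if the trees are rooted,}\\ 15k-5&\text{if the trees are unrooted.}\end{cases}$$}
\begin{theorem}\label{thm:main}
\mainText
\end{theorem}

The reduction is guided by an agreement forest $A$, which need not be maximum and which stays fixed in the lemmas below. For each $e\in E(A)$ choose a side $P_e$. The \emph{bundle} $\bun(e)$ consists of the sides $S$ of tree edges with $\tr_A(S)=P_e$. Thus every tree edge lying on $e$, in any of the trees, contributes one of its sides to the bundle. For $e\in E(A)$ and $Y\subseteq E(A)$ define
\begin{gather*}
U_e=\spn\{\one_S-\one_{S'}: S,S'\in\bun(e)\},\\
U(Y)=\spn\{\one_X\}+\sum_{e\in Y}U_e,\qquad \rk(Y)=\dim U(Y)-1.
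\end{gather*}
The sides of two consecutive edges in an image of $e$ differ by the taxa behind a pending edge. Hence $U_e$ contains the two-state characters of all pending edges along $e$, and the \emph{rank} $\rk(Y)$ takes over the role that the number of pending edges has in \cite{JKS}. By Lemma~\ref{lem:linear}(a),
\begin{equation}\label{eq:rank}
U(Y)\subseteq K(A),\qquad\text{and so}\qquad \rk(Y)\le|A|-1.
\end{equation}
This bound does not involve $t$.

Let $A_Y=A-(E(A)\setminus Y)$ be the agreement forest obtained by keeping only the edges in $Y$. The \emph{cost} of $Y$ is
$$g(Y)=|A_Y|+\gamma\cdot\rk(Y).$$
Note that $g(\emptyset)=|X|$. We will show that if $Y$ is an inclusion-minimal set of minimum cost, then no maximum agreement forest splits a block of $A_Y$. To do so we take an arbitrary agreement forest $F$, cut it until it fits together with $A_Y$, and then merge the two.

An edge $e\in E(A)$ is \emph{consistent} with $F$ if $U_e\subseteq K(F)$. By Lemma~\ref{lem:linear}(a), this says that all members of $\bun(e)$ have the same trace in $F$. There are then two possibilities. Either $F$ uses none of the tree edges lying on $e$, and we call $e$ \emph{free}; or all of them lie on a single edge $f$ of $F$, and we say that $f$ \emph{carries} $e$.

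For $Z\subseteq E(A)$ let $F^Z=F-D$, where $D$ consists of the edges $f$ of $F$ such that some tree edge lies both on $f$ and on an edge of $Z$. By Lemma~\ref{lem:linear},
\begin{equation}\label{eq:cut}
K(F^Z)=K(F)+\spn\{\one_S: S\in\bun(e),\ e\in Z\}.
\end{equation}
The first lemma bounds the price of cutting along inconsistent edges in terms of rank. It is the source of the constant $\gamma$.

\newcommand{\cutText}{Let $F$ be an agreement forest and let $Z\subseteq E(A)$ contain no edge that is consistent with $F$. Then
$$|F^Z|-|F|\le\gamma\,\bigl(\dim(K(F)+U(Z))-|F|\bigr).$$}
\begin{lemma}\label{lem:cut}
\cutText
\end{lemma}

Consistency is not quite enough for merging, since one edge of $F$ may carry edges from several blocks of $A$, in different orders in different trees. We say that $F$ is \emph{aligned} with $Y\subseteq E(A)$ if
\begin{itemize}
\item[(A1)] $U(Y)\subseteq K(F)$, that is, every edge of $Y$ is consistent with $F$; and
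\item[(A2)] whenever an edge of $Y$ in a block $C\in A$ is carried by an edge in a block $B\in F$, we have $\chi(B)=\chi(C)$ for all $\chi\in U(Y)$.
\end{itemize}

\newcommand{\alignText}{For every agreement forest $F$ and every $Y\subseteq E(A)$ there is a set $Z\subseteq Y$ such that $F^Z$ is aligned with $Y$ and
$$|F^Z|-|F|\le\gamma\,\bigl(\rk(Y)-\rk(Y\setminus Z)\bigr).$$}
\begin{lemma}\label{lem:align}
\alignText
\end{lemma}

\newcommand{\mergeText}{If an agreement forest $F$ is aligned with $Y\subseteq E(A)$, then there is an agreement forest $H$ such that both $F$ and $A_Y$ refine $H$.}
\begin{lemma}\label{lem:merge}
\mergeText
\end{lemma}

Comparing the number of blocks created by cutting with the number removed by merging gives the statement behind our main reduction rule.

\newcommand{\persistText}{Let $Y$ be inclusion-minimal among the subsets of $E(A)$ of minimum cost. Then $A_Y$ refines every maximum agreement forest of $\T$.}
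\begin{lemma}\label{lem:persist}
\persistText
\end{lemma}

This is useful as soon as some set is cheaper than the empty set. The last lemma shows that this happens unless $X$ is already small.

\newcommand{\countText}{Let $m=|A|$ and $k=\maf(\T)$. There is a set $Y\subseteq E(A)$ with
$$g(Y)\le 1+\min\{(\gamma+1)(m-1),\ \gamma(m+k-2)\}.$$}
\begin{lemma}\label{lem:count}
\countText
\end{lemma}

Starting from the forest $A$ of Fact~\ref{fact:approx}, we can therefore delete taxa until $O(k)$ remain. A second, simpler rule then bounds the number of trees.

\subsection{Reduction Rules}

The first rule operates on the pair $(\T,A)$.

\begin{krule}[Rank reduction]\label{rule:rank}
Find a set $Y\subseteq E(A)$ that is inclusion-minimal among the sets of minimum cost. If $Y\neq\emptyset$, choose a taxon $x$ in a block of $A_Y$ of size at least two, and restrict $\T$ and $A$ to $X\setminus\{x\}$.
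\end{krule}

If $Y\neq\emptyset$ then $|A_Y|\le g(Y)<g(\emptyset)=|X|$, so a suitable block exists.

The rule can be applied in polynomial time. The dimension of a sum of subspaces is a submodular function of the set of summands, so $\rk$ is submodular. By Lemma~\ref{lem:linear}(b),
\begin{equation}\label{eq:AY}
K(A_Y)=K(A)+\spn\{\one_{P_e}: e\in E(A)\setminus Y\}.
\end{equation}
Thus $|A_Y|$ is a submodular function of $E(A)\setminus Y$, and hence also of $Y$. So $g$ is submodular, and it can be evaluated by Gaussian elimination. Applying Fact~\ref{fact:sfm} to $(|E(A)|+1)\,g(Y)+|Y|$ gives a smallest set of minimum cost.

For the second rule, put $T^+=T$ if $T$ is unrooted. If $T$ is rooted, let $T^+$ be the unrooted tree obtained by joining a new leaf $\rho$ to the root. Let $\delta_T$ be the vector that lists, for each pair of leaves of $T^+$, the number of edges on the path between them.

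\begin{krule}[Tree reduction]\label{rule:tree}
If $|\T|\ge2$ and, for some $T\in\T$, the vector $\delta_T$ is a linear combination of the vectors $\delta_{T'}$ with $T'\in\T\setminus\{T\}$, then delete $T$.
\end{krule}

Discarding linearly dependent constraints is a known sparsification technique \cite{JansenPieterse}. It applies here because of the four-point condition for tree metrics \cite{Buneman}.

\begin{lemma}\label{lem:trees}
Reduction Rule~\ref{rule:tree} does not change the set of agreement forests. If it does not apply, then $|\T|\le\binom{|X|+1}{2}$.
\end{lemma}
\begin{proof}
For distinct leaves $w,x,y,z$, the tree $T^+$ \emph{displays} the quartet $wx|yz$ if the path from $w$ to $x$ is vertex-disjoint from the path from $y$ to $z$. Let $\mathcal{Q}$ be the set of quartets displayed by $T^+$ for all $T\in\T$. A binary unrooted tree is determined by its quartets \cite{SempleSteel}. Hence a partition is an agreement forest if and only if
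\begin{itemize}
\item for every block $B$, each set of four elements of $B$ (of $B\cup\{\rho\}$ in the rooted case) is the leaf set of a quartet in $\mathcal{Q}$; and
\item $wx|yz\in\mathcal{Q}$ whenever $w\ne x$ lie in one block and $y\ne z$ lie in another.
\end{itemize}
So $\mathcal{Q}$ determines the agreement forests. Inspecting the three binary trees on four leaves shows that $T^+$ displays $wx|yz$ if and only if
\begin{equation}\label{eq:fourpoint}
\delta_T(w,y)+\delta_T(x,z)-\delta_T(w,z)-\delta_T(x,y)=0.
\end{equation}
This condition is linear in $\delta_T$, so the rule does not change $\mathcal{Q}$. The bound holds because the vectors have at most $\binom{|X|+1}{2}$ coordinates.
\end{proof}

\subsection{Cutting along inconsistent edges}

We begin the analysis of Reduction Rule~\ref{rule:rank} with the cutting step.

\restate{Lemma~\ref{lem:cut}}{\cutText}

\begin{proof}
Let $L=K(F)+U(Z)$ and $M=K(F^Z)$. By (\ref{eq:cut}) we have $K(F)\subseteq L\subseteq M$. Put $r=\dim M-|F|$ and $q=\dim M-\dim L$. The claim is that $r\le\gamma(r-q)$. So we must show that $r\ge 2q$ in the rooted case and $r\ge 3q/2$ in the unrooted case.

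The space $M$ is spanned by $K(F)$ and the characters $\one_P$, where $P$ ranges over the traces in $F$ of the members of the bundles $\bun(e)$, $e\in Z$. Choose such traces $P_1,\dots,P_q$ whose characters form a basis of $M$ modulo $L$. No edge of $Z$ is consistent with $F$, so the bundle that gave $P_j$ also has a member with a trace $P_j'\neq P_j$. By the definition of $L$,
$$\one_{P_j'}\equiv\one_{P_j}\pmod L.$$
In particular $P_j$ and $P_j'$ are both nonempty. They are therefore sides of edges $f_j$ and $f_j'$ of $F$, and we call them the \emph{chosen} sides of these edges.

These $2q$ edges are distinct. Indeed, the characters of two sides of one edge are equal or opposite modulo $K(F)$. By linear independence modulo $L$, edges with different indices are thus different. If $f_j=f_j'$, then $P_j$ and $P_j'$ are opposite sides, so $2\cdot\one_{P_j}\in L$, which is false.

Delete the set $D=\{f_1,f_1',\dots,f_q,f_q'\}$ from the graph $F$. This leaves $|F|+2q$ components. Call a component \emph{empty} if it contains no taxon, and let $h$ be the number of empty components. By Lemma~\ref{lem:linear}(b) we have $K(F-D)\subseteq M$, and hence
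$$r\ge 2q-h.$$

Consider an empty component $R$. Give an edge of $D$ incident with $R$ the sign $+$ if its chosen side is the set of taxa that it separates from $R$, and the sign $-$ otherwise. By (\ref{eq:component}), the signed sum of the characters of the chosen sides of these edges lies in $K(F)$, and so it is zero modulo $L$. As $\one_{P_1},\dots,\one_{P_q}$ are independent modulo $L$, we obtain:
\begin{itemize}
\item[($*$)] for each $j$, either neither of $f_j,f_j'$ is incident with $R$, or both are and they have opposite signs.
\end{itemize}

Suppose the trees are rooted. Since $R$ consists of internal vertices, at least two edges of $D$ leave it downwards, and these have sign $+$. At most one edge enters it from above, and only that edge can have sign $-$. This contradicts ($*$). So $h=0$ and $r\ge2q$.

Suppose the trees are unrooted. An empty component with $s\ge1$ vertices is incident with $s+2$ edges of $D$. By ($*$) this number is even, so it is at least $4$. No edge of $D$ joins two empty components, because by ($*$) its partner would join the same two components and $F$ would contain a cycle. Hence $4h\le 2q$, and $r\ge 3q/2$.
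\end{proof}

\subsection{Aligning an agreement forest}

Next we show that the further cuts needed for (A2) can also be charged to the rank.

\restate{Lemma~\ref{lem:align}}{\alignText}

\begin{proof}
Let $Z_0$ be the set of edges of $Y$ that are not consistent with $F$. Then $U(Y\setminus Z_0)\subseteq K(F)\cap U(Y)$ and $K(F)+U(Z_0)=K(F)+U(Y)$. Therefore
\begin{align*}
\dim(K(F)+U(Z_0))-|F|&=\dim U(Y)-\dim(K(F)\cap U(Y))\\
&\le\rk(Y)-\rk(Y\setminus Z_0).
\end{align*}
By Lemma~\ref{lem:cut}, the set $Z_0$ satisfies the required inequality. Let $Z$ be a maximal set with $Z_0\subseteq Z\subseteq Y$ that satisfies it. We show that $F'=F^Z$ is aligned with $Y$.

By (\ref{eq:cut}), the edges of $Z$ are consistent with $F'$ and free. For $e\in Y\setminus Z$ we have $U_e\subseteq K(F)\subseteq K(F')$. This proves (A1).

For (A2), let $e\in Y$ be an edge in the block $C\in A$ that is carried by an edge $f$ in the block $B\in F'$. By (A1) and (\ref{eq:rank}), the formula $\lambda(\chi)=\chi(B)-\chi(C)$ defines a linear function on $U(Y)$. We must show that it is zero. Let $Z'$ be the set of all edges of $Y$ carried by $f$. This set contains $e$ and is disjoint from $Z$.

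We first claim that $\lambda$ vanishes on $U(Y\setminus Z')$. Clearly $\lambda(\one_X)=0$. Let $e'\in Y\setminus Z'$. Then $e'\neq e$, and $e'$ is either free or carried by an edge $f'\neq f$. Choose a taxon $x\in C$ that remains connected to $e$ when $e'$ is deleted from $A$. Choose a taxon $y\in B$ that remains connected to $f$ when $f'$ is deleted from $F'$, or any $y\in B$ if $e'$ is free. These taxa exist because deleting one edge from a tree leaves a taxon in both parts.

Now let $\sigma$ be an edge of some $T_i$ that lies on $e'$. After deleting $\sigma$ from $T_i$, the taxon $x$ is still connected to the image of $e$, and $y$ is still connected to the whole image of $f$. The second image contains the first. So $\sigma$ does not separate $x$ from $y$. It follows that $\one_S(x)=\one_S(y)$ for all $S\in\bun(e')$, and hence that $\lambda$ vanishes on $U_{e'}$. This proves the claim.

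Suppose that $\lambda$ is not zero on $U(Y)$. By the claim it is not zero on $U(Z')\subseteq U(Y\setminus Z)$, whereas it is zero on $U(Y\setminus(Z\cup Z'))$. Thus
$$\rk(Y\setminus(Z\cup Z'))\le\rk(Y\setminus Z)-1.$$
On the other hand, (\ref{eq:cut}) gives $F^{Z\cup Z'}=(F')^{Z'}=F'-\{f\}$, which has only one block more than $F'$. So $Z\cup Z'$ also satisfies the required inequality, contradicting the maximality of $Z$.
\end{proof}

\subsection{Merging two agreement forests}

An aligned forest can be glued along the edges of $Y$, two blocks at a time.

\restate{Lemma~\ref{lem:merge}}{\mergeText}

\begin{proof}
We use induction on $|F|$. If $A_Y$ refines $F$, take $H=F$. Otherwise there are taxa $x,y$ in the same block of $A_Y$ but in different blocks of $F$. Let $C$ be the block of $A$ containing them, and let $W$ be the path from $x$ to $y$ in $A$. All edges of $W$ belong to $Y$, so each is free or carried. At least one is free. Otherwise $F$ would use every edge on the path from $x$ to $y$ in $T_1$, and since the blocks are spanning-disjoint, $x$ and $y$ would share a block.

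Let $R$ be a maximal subpath of $W$ consisting of free edges, with ends $u\ne u'$. Let $R_i$, $u_i$, $u_i'$ be their images in $T_i$. No edge of $R_i$ is used by $F$. An internal vertex of $T_i$ in the spanning subtree of a block is incident with at least two used edges. As degrees are at most $3$, no inner vertex of $R_i$ belongs to such a spanning subtree.

We next show that $u_i$ lies in $T_i[B]$ for a block $B\in F$, where neither $B$ nor the position of $u_i$ depends on $i$. If $u$ is a leaf, then its only incident edge in $T_i$ is unused, so $B=\{u\}$ is a block. Otherwise $u$ is incident with an edge of $W$ outside $R$. This edge is carried by an edge $f$ in some block $B$, so $u_i$ belongs to the image of $f$ for every $i$. There are two cases.
\begin{itemize}
\item The trees are rooted and $R$ leaves $u$ upwards. Then the edge above $u_i$ is unused, so $u_i$ is the root of $T_i[B]$ for every $i$.
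\item The trees are unrooted, or they are rooted and $R$ leaves $u$ downwards. At the image of an internal vertex of $F$, all three edges are used in the unrooted case, and both downward edges are used in the rooted case. So $u_i$ is not such an image, and neither is it a leaf. Hence $u_i$ is an inner vertex of the image of $f$ for every $i$.
\end{itemize}
In the same way $u'$ determines a block $B'$ and a position in it. We have $B\neq B'$, because the path $R_1$ between $u_1$ and $u_1'$ is unused.

It follows that $T_i[B\cup B']=T_i[B]\cup R_i\cup T_i[B']$, and that this subtree avoids the spanning subtrees of all other blocks. The tree $T_i|_{B\cup B'}$ is obtained by joining $T_i|_B$ and $T_i|_{B'}$ at the two positions just described. In the rooted case, $R_i$ leaves each of its ends in the same direction as $R$ does. So $T_i|_{B\cup B'}$ does not depend on $i$, and replacing $B$ and $B'$ by their union gives an agreement forest $F'$.

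It remains to check that $F'$ is aligned with $Y$. Let $\chi\in U(Y)$. We have $\chi(B)=\chi(C)$, either because $B=\{u\}\subseteq C$ or by (A2) for $F$. Likewise $\chi(B')=\chi(C)$. So $\chi$ is constant on $B\cup B'$, with value $\chi(C)$, and (A1) holds for $F'$. The only tree edges used by $F'$ but not by $F$ are those of the paths $R_i$, and in $A$ these lie on edges in the block $C$. So (A2) holds as well, and we apply the induction hypothesis to $F'$.
\end{proof}

\subsection{Blocks that are never split}

We now combine cutting and merging.

\restate{Lemma~\ref{lem:persist}}{\persistText}

\begin{proof}
Let $F$ be a maximum agreement forest. Take $Z\subseteq Y$ from Lemma~\ref{lem:align}, and apply Lemma~\ref{lem:merge} to $F^Z$. This gives an agreement forest $H$ with $K(H)\subseteq K(F^Z)\cap K(A_Y)$.

For $e\in Z$ and $S\in\bun(e)$ we have $\one_S\in K(F^Z)$ and $\one_S-\one_{P_e}\in K(A)\subseteq K(A_Y)$. By (\ref{eq:AY}), this implies $K(A_{Y\setminus Z})\subseteq K(F^Z)+K(A_Y)$. Hence
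\begin{align*}
|H|&\le|F^Z|+|A_Y|-\dim\bigl(K(F^Z)+K(A_Y)\bigr)\\
&\le|F|+\gamma\bigl(\rk(Y)-\rk(Y\setminus Z)\bigr)+|A_Y|-|A_{Y\setminus Z}|\\
&=|F|+g(Y)-g(Y\setminus Z).
\end{align*}
If $Z\neq\emptyset$, then $g(Y)<g(Y\setminus Z)$ by the choice of $Y$, so $|H|<|F|$, which is impossible. Thus $Z=\emptyset$ and $F$ refines $H$. Since $F$ is maximum, $H=F$, and so $A_Y$ refines $F$.
\end{proof}

\subsection{Finding a set of small cost}

The second bound below adapts an argument of \cite{JKS}: a spanning-disjoint partition has few pending edges in one tree, so we can afford to discard everything they touch. The rank accounts for all the other trees.

\restate{Lemma~\ref{lem:count}}{\countText}

\begin{proof}
By (\ref{eq:rank}), $g(E(A))\le m+\gamma(m-1)=1+(\gamma+1)(m-1)$.

For the second bound we may assume $|X|\ge2$. Let $F$ be a maximum agreement forest, and let $G$ consist of the nonempty sets $B\cap C$ with $B\in F$ and $C\in A$. This is an agreement forest, since $T_i[B\cap C]$ is contained in both $T_i[B]$ and $T_i[C]$. The partitions $A$ and $F$ each arise from $T_1$ by deleting the edges that they do not use, and $G$ arises by deleting both sets of edges. Lemma~\ref{lem:linear}(b), applied to the one-block agreement forest of $\{T_1\}$, gives $K(G)=K(A)+K(F)$. Therefore
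\begin{equation}\label{eq:meet}
\dim(K(A)\cap K(F))=m+k-|G|.
\end{equation}

Call an edge of $G$ \emph{short} if its image in $T_1$ is a single edge, and \emph{long} otherwise. The image of each long edge has an inner vertex, which is not the image of a vertex of $G$, and different long edges give different such vertices. A tree on $s$ taxa has at least $s-(\gamma-1)$ internal vertices, with equality when $s\ge2$. So $T_1$ has $|X|-(\gamma-1)$ internal vertices and $G$ has at least $|X|-(\gamma-1)|G|$. Hence there are at most $(\gamma-1)(|G|-1)$ long edges.

An internal vertex of $G$ is the lowest common ancestor of two taxa of its block (rooted case) or the median of three of them (unrooted case). So every vertex of $G$ is also a vertex of $A$ and a vertex of $F$, with the same image in each $T_i$. The ends of a short edge are adjacent in $T_1$. A short edge is therefore an edge of $A$ and an edge of $F$, again with the same images.

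Let $Y\subseteq E(A)$ be the set of short edges. For $e\in Y$, the traces in $F$ of the members of $\bun(e)$ are sides of $e$. They contain the same taxa of the block of $G$ to which $e$ belongs, so they are equal. Thus $U(Y)\subseteq K(A)\cap K(F)$, and (\ref{eq:meet}) gives $\rk(Y)\le m+k-|G|-1$. Moreover $A_Y$ is obtained from $G$ by deleting the long edges, so
$$|A_Y|\le|G|+(\gamma-1)(|G|-1)=1+\gamma(|G|-1).$$
Together these give $g(Y)\le1+\gamma(m+k-2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first record what Reduction Rule~\ref{rule:rank} achieves from an arbitrary starting forest.

\begin{lemma}\label{lem:general}
Let $\maf(\T)=k$. Given $\T$, an agreement forest with at most $m$ blocks, and a taxon $x_0$, we can find in polynomial time a set $X'\subseteq X$ containing $x_0$ such that $\maf(\T|_{X'})=k$ and
$$|X'|\le1+\min\{(\gamma+1)(m-1),\ \gamma(m+k-2)\}.$$
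\end{lemma}
\begin{proof}
Let $A$ be the given forest, and apply Reduction Rule~\ref{rule:rank} for as long as it deletes a taxon. Each time there are at least two taxa to choose from, so we can avoid $x_0$. By Observation~\ref{obs:basic}, $A$ remains an agreement forest with at most $m$ blocks.

Deleting a taxon $x$ does not increase the optimum. If it decreased the optimum, then adding the block $\{x\}$ to a maximum agreement forest of the smaller instance would give a maximum agreement forest of the larger one. That forest would split the block of $A_Y$ containing $x$, contrary to Lemma~\ref{lem:persist}. So the optimum remains $k$.

When the process stops, the empty set has minimum cost. Its cost is the number of remaining taxa, and the bound follows from Lemma~\ref{lem:count}.
\end{proof}

\restate{Theorem~\ref{thm:main}}{\mainText}

\begin{proof}
Apply Lemma~\ref{lem:general} to the agreement forest of Fact~\ref{fact:approx}. In the rooted case $\gamma=2$ and $m=3k+3$, so $|X'|\le1+2(4k+1)=8k+3$. In the unrooted case $\gamma=3$ and $m=4k$, so $|X'|\le1+3(5k-2)=15k-5$. Then apply Reduction Rule~\ref{rule:tree} exhaustively to $\T|_{X'}$, and use Lemma~\ref{lem:trees}.
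\end{proof}

The algorithm does not need to know $k$. Given an instance $(\T,\ell)$ of \problemName, we compute $X'$ and $\T'$. If $|X'|$ exceeds $8\ell+3$ (rooted) or $15\ell-5$ (unrooted), then $k>\ell$ and the answer is NO. Otherwise we return $(\T',\ell)$. This settles the question of \cite{KMvI}.

\begin{corollary}\label{cor:kernel}
For rooted and for unrooted trees, \problemName{} has a kernel with $O(\ell)$ taxa and $O(\ell^2)$ trees, and hence with $O(\ell^3\log\ell)$ bits.
\end{corollary}

\section{Corollaries: applications and limits of the kernel}
\label{sec:cor}

\subsection{A smaller kernel for rSPR distance}

An rSPR move detaches a subtree of a rooted tree and reattaches it elsewhere, and $\drspr(T_1,T_2)$ is the least number of moves that turn $T_1$ into $T_2$. For a rooted tree $T$, let $\overline{T}$ be the tree whose root has two children: the root of $T$ and a new taxon $\rho$. Bordewich and Semple \cite{BordewichSemple} proved that
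$$\drspr(T_1,T_2)=\maf(\{\overline{T}_1,\overline{T}_2\})-1;$$
see \cite{Olver} for this way of representing the root label.

\begin{theorem}\label{thm:rspr}
Let $T_1,T_2$ be rooted trees on $X$ with $\drspr(T_1,T_2)=d\ge1$. In polynomial time we can find a set $X'\subseteq X$ with $|X'|\le6d$ and $\drspr(T_1|_{X'},T_2|_{X'})=d$.
\end{theorem}
\begin{proof}
Fact~\ref{fact:two} gives an agreement forest of $\{\overline{T}_1,\overline{T}_2\}$ with at most $m=2d+1$ blocks. Lemma~\ref{lem:general}, with $x_0=\rho$, leaves at most $1+3(m-1)=6d+1$ taxa, one of which is $\rho$. Let $X'$ consist of the others.
\end{proof}

\subsection{Small witnesses}

Two different rooted trees already differ on three taxa, and two different unrooted trees already differ on four. Applying Lemma~\ref{lem:general} to an optimal forest extends this to every value of the optimum.

\begin{theorem}\label{thm:witness}
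If $\maf(\T)=k$, then $\maf(\T|_{X'})=k$ for some set $X'$ of at most $3k-2$ taxa in the rooted case, and of at most $4k-3$ taxa in the unrooted case. Two rooted trees at rSPR distance $d\ge1$ have restrictions to at most $3d$ taxa that are at distance $d$, and the bound $3d$ is sharp for every $d$.
\end{theorem}
\begin{proof}
For the first statement use Lemma~\ref{lem:general} with $m=k$. For the second, apply it to $\{\overline{T}_1,\overline{T}_2\}$ with $m=d+1$ and $x_0=\rho$.

For sharpness, take any rooted tree with $d$ leaves. Replace its $j$-th leaf by the subtree $((a_j,b_j),c_j)$ to obtain $T_1$, and by $((a_j,c_j),b_j)$ to obtain $T_2$. In an agreement forest of $\{\overline{T}_1,\overline{T}_2\}$, each triple $\{a_j,b_j,c_j\}$ meets at least two blocks, and at most one of these contains a taxon outside the triple. So each triple contains a whole block. Counting the block of $\rho$, there are at least $d+1$ blocks. On the other hand, if $X'$ contains exactly $d'$ complete triples, then cutting off one taxon from each of them shows that $\drspr(T_1|_{X'},T_2|_{X'})\le d'$. Hence $\drspr(T_1,T_2)=d$, and all $3d$ taxa are needed to attain it.
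\end{proof}

\subsection{The number of trees and the number of bits}

The quadratic number of trees in Theorem~\ref{thm:main} cannot be avoided by any rules that only delete taxa and trees. We can also determine, up to lower-order factors, how far an instance can be compressed.

\begin{theorem}\label{thm:bits}
The following hold both for rooted and for unrooted trees.
\begin{enumerate}
\item[(a)] For infinitely many $k$ there is a collection with optimum $k$ such that every collection obtained from it by deleting taxa and trees, and having the same optimum, has $\Omega(k^2)$ trees.
\item[(b)] For every $\varepsilon>0$, \problemName{} has no compression to $O(\ell^{2-\varepsilon})$ bits unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
\item[(c)] \problemName{} has a compression to $O(\ell^2\log\ell)$ bits.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Gamma$ be a graph on a set $V$ of $N\ge4$ vertices, at least three of them isolated, and let $\alpha(\Gamma)$ be its independence number. Take a \emph{pair} of taxa $a_v,b_v$ for each $v\in V$. A tree is \emph{plain} if it arises from a tree on $V$ by replacing each leaf $v$ with the subtree $(a_v,b_v)$. The collection $\T_\Gamma$ consists of:
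\begin{itemize}
\item $O(N^4)$ plain trees, chosen so that every tree on every four elements of $V$ is a restriction of one of the underlying trees on $V$; and
\item for each edge $uv$ of $\Gamma$, a tree $T_{uv}$ obtained from a plain tree with the pendant subtree $((a_u,b_u),(a_v,b_v))$ by changing this subtree to $((a_u,a_v),(b_u,b_v))$.
\end{itemize}
We claim that
\begin{equation}\label{eq:vc}
\maf(\T_\Gamma)=2N-\alpha(\Gamma)-\gamma+1.
\end{equation}

Let $F$ be an agreement forest. A block meets at most $\gamma$ pairs, since the plain trees disagree on any $\gamma+1$ taxa from different pairs. At most one block meets more than one pair. Indeed, if two such blocks meet a common pair, they overlap in every plain tree. If they do not, say the first meets the pairs of $u,u'$ and the second those of $v,v'$, they overlap in a plain tree whose underlying tree restricts to $((u,v),(u',v'))$.

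Let $I$ be the set of vertices whose pair lies inside a block. If $u,v\in I$ were adjacent, then their pairs would overlap in $T_{uv}$ and so lie in the same block, on which $T_{uv}$ and the plain trees disagree. So $I$ is independent. The size of a block is the number of pairs it meets plus the number of pairs it contains. Hence
$$2N-|F|=\sum_{B\in F}(|B|-1)\le|I|+\gamma-1\le\alpha(\Gamma)+\gamma-1.$$
For equality, take a maximum independent set $I$; it contains the isolated vertices. Form one block from the pairs of $\gamma$ isolated vertices, one block from the pair of each other vertex of $I$, and a singleton block from each remaining taxon. This is an agreement forest, which proves (\ref{eq:vc}).

(a) Let $\Gamma$ be a clique on $N-3$ vertices together with three isolated vertices, so that $k=\Theta(N)$. Removing an edge from $\Gamma$ increases $\alpha(\Gamma)$, so by (\ref{eq:vc}) removing any tree $T_{uv}$ decreases the optimum. Further deletions cannot restore it. Thus all $\binom{N-3}{2}$ of these trees must be kept.

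(b) Dell and van Melkebeek \cite{DvM} proved that \textsc{Vertex Cover} on $N$-vertex graphs has no compression to $O(N^{2-\varepsilon})$ bits unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. After adding isolated vertices, (\ref{eq:vc}) reduces that problem in polynomial time to \problemName{} with $\ell=O(N)$.

(c) By Corollary~\ref{cor:kernel} we may assume that there are $n=O(\ell)$ taxa. It suffices to encode $\ell$ and the set $\mathcal{Q}$ from the proof of Lemma~\ref{lem:trees}. For a quartet $q$, let $\varphi_q$ be the linear form in (\ref{eq:fourpoint}). Choose a prime $p$ with $(n+1)^4<p\le2(n+1)^4$. As $|\varphi_q(\delta_T)|\le2n<p$, reducing modulo $p$ does not affect whether $\varphi_q(\delta_T)$ is zero. Working modulo $p$, start with $\delta=0$. For each $T\in\T$ in turn, replace $\delta$ by $\delta+\mu\delta_T$, where $\mu$ is chosen so that $\varphi_q(\delta+\mu\delta_T)\neq0$ whenever $\varphi_q(\delta)\ne0$ or $\varphi_q(\delta_T)\ne0$. Each quartet excludes at most one value of $\mu$, and there are fewer than $p$ quartets, so a suitable $\mu$ can be found by trying all values. At the end $\mathcal{Q}=\{q:\varphi_q(\delta)=0\}$, and $\delta$ occupies $O(n^2\log n)$ bits.
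\end{proof}

\section{Conclusion}
\label{sec:concl}

The number of trees has no effect on the order of growth of the number of taxa in a kernel for \problemName, but the best constants remain to be found. Theorem~\ref{thm:witness} shows that about $3k$ taxa (rooted) or $4k$ taxa (unrooted) always suffice, while in polynomial time we reach about $8k$ and $15k$. The difference comes entirely from the starting forest, so through Lemma~\ref{lem:general} any better approximation algorithm gives a smaller kernel. Can a witness with about $3k$ taxa be found in polynomial time in the rooted case? For unrooted trees we do not know whether the coefficient $4$ in Theorem~\ref{thm:witness} can be lowered to $3$.

Our kernel has $O(k^3\log k)$ bits, whereas the compression of Theorem~\ref{thm:bits} has $O(k^2\log k)$ bits but is no longer a collection of trees. It is open whether a kernel with nearly quadratically many bits exists.

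From a practical point of view, it would be useful to replace general submodular minimization in Reduction Rule~\ref{rule:rank} by a faster special-purpose algorithm. Finally, Lemmas~\ref{lem:cut} and~\ref{lem:merge} both rely on the trees being binary, and we leave open whether the results extend to multifurcating trees.

\begin{thebibliography}{99}

\bibitem{AllenSteel}
B.~L. Allen and M.~Steel.
Subtree transfer operations and their induced metrics on evolutionary trees.
\emph{Annals of Combinatorics}, 5(1):1--15, 2001.

\bibitem{BordewichSemple}
M.~Bordewich and C.~Semple.
On the computational complexity of the rooted subtree prune and regraft distance.
\emph{Annals of Combinatorics}, 8(4):409--423, 2005.

\bibitem{Buneman}
P.~Buneman.
A note on the metric properties of trees.
\emph{Journal of Combinatorial Theory, Series B}, 17(1):48--50, 1974.

\bibitem{ChenShiWang}
J.~Chen, F.~Shi, and J.~Wang.
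Approximating maximum agreement forest on multiple binary trees.
\emph{Algorithmica}, 76(4):867--889, 2016.

\bibitem{crown}
B.~Chor, M.~Fellows, and D.~Juedes.
Linear kernels in linear time, or how to save $k$ colors in $O(n^2)$ steps.
In \emph{Graph-Theoretic Concepts in Computer Science (WG 2004)}, pages 257--269. Springer, 2004.

\bibitem{Cygan}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DvM}
H.~Dell and D.~van Melkebeek.
Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses.
\emph{Journal of the ACM}, 61(4), Article 23, 2014.

\bibitem{Hein}
J.~Hein, T.~Jiang, L.~Wang, and K.~Zhang.
On the complexity of comparing evolutionary trees.
\emph{Discrete Applied Mathematics}, 71:153--169, 1996.

\bibitem{JansenPieterse}
B.~M.~P. Jansen and A.~Pieterse.
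Optimal sparsification for some binary CSPs using low-degree polynomials.
\emph{ACM Transactions on Computation Theory}, 11(4), 2019.

\bibitem{JKS}
M.~Jones, S.~Kelk, and L.~Stougie.
Maximum parsimony distance on phylogenetic trees: a linear kernel and constant factor approximation algorithm.
\emph{Journal of Computer and System Sciences}, 117:165--181, 2021. arXiv:2004.02298.

\bibitem{cyclic}
S.~Kelk, S.~Linz, and R.~Meuwese.
Cyclic generators and an improved linear kernel for the rooted subtree prune and regraft distance.
\emph{Information Processing Letters}, 180, 2023. arXiv:2202.09904.

\bibitem{deep}
S.~Kelk, S.~Linz, and R.~Meuwese.
Deep kernelization for the tree bisection and reconnection (TBR) distance in phylogenetics.
\emph{Journal of Computer and System Sciences}, 142, 2024. arXiv:2206.04451.

\bibitem{KMvI}
S.~Kelk, R.~Meuwese, and L.~van Iersel.
A kernel for the maximum agreement forest problem on multiple binary phylogenetic trees.
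\emph{Journal of Graph Algorithms and Applications}, 30(1):363--383, 2026. arXiv:2602.22281.

\bibitem{NT}
G.~L. Nemhauser and L.~E. Trotter.
Vertex packings: structural properties and algorithms.
\emph{Mathematical Programming}, 8:232--248, 1975.

\bibitem{Olver}
N.~Olver, F.~Schalekamp, S.~van der Ster, L.~Stougie, and A.~van Zuylen.
A duality based 2-approximation algorithm for maximum agreement forest.
\emph{Mathematical Programming}, 198:811--853, 2023. arXiv:1811.05916.

\bibitem{Schrijver}
A.~Schrijver.
A combinatorial algorithm minimizing submodular functions in strongly polynomial time.
\emph{Journal of Combinatorial Theory, Series B}, 80(2):346--355, 2000.

\bibitem{SempleSteel}
C.~Semple and M.~Steel.
\emph{Phylogenetics}. Oxford University Press, 2003.

\bibitem{Shi2018}
F.~Shi, J.~Chen, Q.~Feng, and J.~Wang.
A parameterized algorithm for the maximum agreement forest problem on multiple rooted multifurcating trees.
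\emph{Journal of Computer and System Sciences}, 97:28--44, 2018.

\bibitem{Shi2014}
F.~Shi, J.~Wang, J.~Chen, Q.~Feng, and J.~Guo.
Algorithms for parameterized maximum agreement forest problem on multiple trees.
\emph{Theoretical Computer Science}, 554:207--216, 2014.

\end{thebibliography}

\end{document}
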